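\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
 \newtheorem{definition}[theorem]{Definition}
}
\newenvironment{proof}{\medskip\noindent\emph{Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\emph{Proof of #1.}}{\hfill$\Box$\medskip}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\such}{\mid}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\Ch}[1]{\mathrm{Ch}(#1)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\On}{\mathcal{O}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sier}{\Set^{\to}}
\newcommand{\EBWPf}{\E_{\mathit{BW}}[P,f]}
\newcommand{\univ}{\mathit{univ}}

\begin{document}

\title{On the Bourbaki-Witt Principle and Order Types}
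\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer and Lumsdaine proved, intuitionistically, that the Bourbaki-Witt
principle has a counterexample if and only if there is a set of all
trichotomous ordinals.

We give a simpler proof, in which one equation between sets of order types
supplies both the counterexample and a canonical copy of each ordinal. We also
simplify the proofs of their two companion theorems: the principle transfers
along geometric morphisms, and it may hold without fixed points being reachable
by ordinal iteration. For the latter we give an explicit model.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $P$ be a poset in which every chain has a supremum, and let $f : P \to P$
satisfy $x \leq f(x)$ for all~$x$. By a classical theorem of
Bourbaki~\cite{Bourbaki} and Witt~\cite{Witt}, every element of $P$ lies below
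a fixed point of~$f$. Otherwise, iterating $f$ would inject every ordinal
into~$P$, and Hartogs~\cite{Hartogs} showed that no set is so large.

Intuitionistically the theorem can fail, as it does in a model of
Rosolini~\cite{Rosolini} and, by work of Bauer~\cite{Bauer}, in the effective
topos. The main theorem of Bauer and Lumsdaine~\cite[Theorem~3.10]{BL} locates
the difficulty exactly. A counterexample exists just when all trichotomous
ordinals inject into one set, and this happens just when they have a set of
unique representatives. Two further theorems complete the picture: the
principle passes along geometric morphisms~\cite[Theorem~4.2]{BL}, and it does
not guarantee ordinals long enough to reach the fixed
points~\cite[Theorem~4.7]{BL}. We know of no proofs of these three results
other than the original ones.

The original proof of the main theorem rests on some structure theory of
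ordinals. It uses their rigidity to glue each isomorphism class into a
representative, as a quotient of a coproduct. It also needs suprema for chains
of ordinals under initial-segment embeddings. How much of this is necessary?
Can the two theorems about toposes also be reached more directly? We prove all
three at full strength with less apparatus, using no result of~\cite{BL}.

\subsection{Overview}
\label{subsec:overview}

Section~\ref{sec:preliminaries} fixes conventions, and
Section~\ref{sec:constructive} proves the main theorem. We form the set $T$ of
order types, and find that a down-closed trichotomous subset of $T$ consists
exactly of the predecessors of its own type. These subsets are the
representatives. Their suprema are plain unions, and adjoining to each its own
type gives a map without fixed points. Rigidity, gluing and the preorder of
initial-segment embeddings are not needed. The set $T$ is that of
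Hartogs~\cite{Hartogs}, and the last step is Burali-Forti's. That an ordinal is
isomorphic to the segment below its type is also well known constructively, for
extensional well-orders in univalent foundations~\cite[Section~10.3]{HoTT}. Our
contribution is to notice that the down-closed trichotomous subsets of $T$
settle both substantial implications at once.

Section~\ref{sec:models} treats toposes. In~\cite{BL}, most of the proof of the
transfer theorem goes into showing that direct images preserve
chain-completeness. In Subsection~\ref{subsec:transfer} we bypass that lemma by
transferring only upper bounds. For this we borrow Dacar's passage to the poset
of chains, reported in~\cite[Theorem~3.3]{BL}. That chosen upper bounds can
stand in for suprema is familiar from classical proofs of Zorn's
lemma~\cite{Kneser,IST}.

In Subsection~\ref{subsec:model} we describe a topos of maps between sets in
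which all ordinals are too short for one particular poset. The use of the arrow
category, the shape of the poset, and the observation that one component of an
ordinal bounds the other all come from~\cite{BL}. The new step is to bound the
size of codomains. It replaces the comparison of two logical functors out of a
syntactic topos, and the result for that topos becomes a corollary.

\section{Preliminaries}
\label{sec:preliminaries}

This section and the next use neither excluded middle nor any form of choice.
They may be read in IZF, or in the internal language of a topos, by which we
mean an elementary topos with natural numbers object~\cite{LS,MM}. In a topos,
a phrase such as ``every ordinal'' is a schema whose instances may depend on
parameters. In Section~\ref{sec:models}, $\Set$ is the category of sets of ZFC.

A subset of a poset $P$ is a \emph{chain} if any two of its elements satisfy
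$x \leq y$ or $y \leq x$. We call $P$ \emph{chain-complete} if all chains,
inhabited or not, have suprema. For instance, the set $\Ch{P}$ of chains in any
poset is chain-complete under inclusion, because two elements of the union of a
chain of sets always lie in a common member. A map $f : P \to P$ is
\emph{progressive} if $x \leq f(x)$ for all~$x$. The \emph{Bourbaki-Witt
principle} says:
\begin{quote}
  \emph{``If $P$ is chain-complete, $f : P \to P$ is progressive and
  $a \in P$, then $f(x) = x$ for some $x \geq a$.''}
\end{quote}

Given a relation $<$ on $X$, write $X_{<y} = \set{x \in X \such x < y}$. Subsets
of $X$ always carry the restricted relation, and a subset $C$ is
\emph{down-closed} if $X_{<y} \subseteq C$ for all $y \in C$. A predicate on
$X$ is \emph{hereditary} if it holds at $y$ whenever it holds
throughout~$X_{<y}$. The relation is \emph{inductive} if every hereditary
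predicate holds everywhere, and \emph{trichotomous} if any $x, y \in X$ satisfy
$x < y$, $x = y$ or $y < x$.

\begin{definition}
  A \emph{trichotomous ordinal}, or here simply an \emph{ordinal}, is a set
  with a relation that is transitive, inductive and trichotomous.
\end{definition}

\noindent
We need two elementary observations.
\begin{enumerate}
\item[(a)] An inductive relation is irreflexive, and its restriction to any
  subset $S$ is inductive. To see this, apply induction to the predicates
  $\lnot (x < x)$ and $x \in S \Rightarrow \phi(x)$, where $\phi$ is hereditary
  on~$S$. In particular, each segment $L_{<y}$ of an ordinal is an ordinal.
\item[(b)] If $e : X \to Y$ preserves $<$, where $X$ is trichotomous and $Y$ is
  transitive and irreflexive, then $e$ is an isomorphism onto its image.
  Indeed, $e$ preserves each of the three cases of trichotomy, and in $Y$ these
  cases exclude one another.
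\end{enumerate}

We also use ordinary definition by recursion~\cite[Section~6.3]{Taylor}: if $<$
is inductive on $X$ and $\theta : \pow{Y} \to Y$ is any map, then there is a
unique $h : X \to Y$ such that $h(y) = \theta(\set{h(x) \such x < y})$ for
all~$y$.

\section{Bourbaki-Witt and constructive ordinals}
\label{sec:constructive}

\subsection{Iterating a progressive map}
\label{subsec:iteration}

The supremum in a chain-complete poset is only a partial operation on subsets.
To avoid recursion with partial maps, we construct the sets first and take
their suprema afterwards.

\begin{lemma}
  \label{lemma:iteration}
  Let $P$ be chain-complete, $f : P \to P$ progressive and $L$ an ordinal.
  There is a unique map $g : L \to P$, the \emph{iteration} of $f$ along $L$,
  such that
  \begin{equation*}
    g(y) = \sup \set{f(g(x)) \such x < y} \qquad \text{for all $y \in L$.}
  \end{equation*}
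\end{lemma}

\begin{proof}
  Define subsets of $P$ by the recursion
  \begin{equation*}
    C_y = \set{f(s) \such \text{$s$ is a supremum of $C_x$ for some $x < y$}}.
  \end{equation*}
  Suppose $s$ and $s'$ are suprema of $C_x$ and $C_{x'}$. If $x = x'$ then
  $s = s'$. If $x < x'$ then $f(s) \in C_{x'}$, so $f(s) \leq s' \leq f(s')$,
  and symmetrically if $x' < x$. Hence every $C_y$ is a chain, and we may put
  $g(y) = \sup C_y$. Uniqueness follows by induction on~$y$.
\end{proof}

\noindent
The defining equation gives
\begin{equation}
  \label{eq:step}
  g(x) \leq f(g(x)) \leq g(y) \qquad \text{whenever $x < y$.}
\end{equation}
In particular, the image of $g$ is a chain.

\subsection{When do the ordinals form a set?}
\label{subsec:main}

We can now prove the main theorem.

\begin{theorem}[Bauer and Lumsdaine]
  \label{theorem:main}
  Intuitionistically, each of these statements implies the others:
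  \begin{enumerate}
  \item[(i)] Some chain-complete poset carries a progressive map without fixed
    points.
  \item[(ii)] Some set $A$ admits an injection from every ordinal.
  \item[(iii)] Some set $W$ of ordinals contains an isomorphic copy of every
    ordinal.
  \item[(iv)] Some set $\On$ of ordinals contains exactly one isomorphic copy
    of every ordinal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The easy implications go as in~\cite{BL}. Given $f : P \to P$ as in~(i), let
  $g$ be its iteration along an ordinal. If $g(x) = g(y)$, then
  by~\eqref{eq:step} either of $x < y$ and $y < x$ would make this value a fixed
  point, so $x = y$. Thus (ii) holds with $A = P$. Given~(ii), the set of
  ordinals carried by subsets of $A$ satisfies~(iii). Trivially (iv)
  implies~(iii).

  It remains to derive (iv) and (i) from~(iii). Define the \emph{type} of an
  ordinal $L$ to be $[L] = \set{M \in W \such M \cong L}$. This set is
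  inhabited, so $[L] = [L']$ if and only if $L \cong L'$, and every type
  belongs to the set $T = \set{[M] \such M \in W}$. Define a relation $<$ on $T$
  by listing the predecessors of each type:
  \begin{equation}
    \label{eq:order}
    T_{<[L]} = \set{[L_{<x}] \such x \in L}.
  \end{equation}
  This makes sense because the right-hand side is unchanged when $L$ is replaced
  by an isomorphic ordinal.

  Since $(L_{<y})_{<x} = L_{<x}$ for $x < y$, the predecessors of $[L_{<y}]$
  are exactly the types $[L_{<x}]$ with $x < y$. Hence the relation on $T$ is
  transitive. It is also inductive: a hereditary predicate on $T$ holds at every
  $[L_{<y}]$, by induction on $y \in L$, and therefore at~$[L]$. By (a)
  and~(b), the map $x \mapsto [L_{<x}]$ is now an isomorphism
  \begin{equation}
    \label{eq:copy}
    L \cong T_{<[L]}.
  \end{equation}
  In other words, for each $t \in T$ the segment $T_{<t}$ is an ordinal of
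  type~$t$.

  Let $\On$ be the set of down-closed trichotomous subsets of~$T$. Any
  $C \in \On$ is an ordinal by~(a), and $C_{<t} = T_{<t}$ for $t \in C$. So
  \eqref{eq:order} gives
  \begin{equation}
    \label{eq:key}
    T_{<[C]} = \set{[T_{<t}] \such t \in C} = C.
  \end{equation}
  Every ordinal has a copy in $\On$ by~\eqref{eq:copy}, and a member of $\On$
  is determined by its type by~\eqref{eq:key}. This proves~(iv).

  Finally, order $\On$ by inclusion. It is closed under unions of chains, and
  so is chain-complete. By~\eqref{eq:key}, the set $C \cup \set{[C]}$ is again
  down-closed and trichotomous, and $[C] \notin C$ because $<$ is irreflexive.
  Thus $C \mapsto C \cup \set{[C]}$ is a progressive map on $\On$ without fixed
  points, which proves~(i).
\end{proof}

\noindent
Both the copy of $L$ in $\On$ and the isomorphism~\eqref{eq:copy} are given by
formulas. So in a topos, an $I$-indexed family of ordinals is the pullback of
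the family $\langle C \such C \in \On \rangle$ along a unique map $I \to \On$.
That is, $\On$ is a classifying object for ordinals, as in~\cite{BL}.

\section{Bourbaki-Witt in toposes}
\label{sec:models}

To verify the Bourbaki-Witt principle in a topos, parameters included, it is
enough to validate $\exists x .\, f(x) = x$ for each progressive
\emph{morphism} $f$ on a chain-complete poset. The reason is the product
argument of~\cite[Subsection~3.2]{BL}. Given an internal family
$(P_i, f_i, a_i)_{i \in I}$ of instances, form the poset
$\prod_{i \in I} \set{x \in P_i \such a_i \leq x}$. A chain $C$ in it has the
supremum $i \mapsto \sup (\set{a_i} \cup \set{c_i \such c \in C})$. The maps
$f_i$ together give one progressive morphism on this poset, and a fixed point
of it solves every instance.

\subsection{Bourbaki-Witt transfers along geometric morphisms}
\label{subsec:transfer}

\begin{theorem}[Bauer and Lumsdaine]
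  \label{theorem:transfer}
  Let $\F$ be a topos satisfying the Bourbaki-Witt principle. Then the
  principle holds in every topos $\E$ with a geometric morphism $\E \to \F$.
\end{theorem}

\noindent
A locally small cocomplete topos has a geometric morphism to $\Set$, where the
classical theorem applies. Hence:

\begin{corollary}
  \label{corollary:cocomplete}
  The principle holds in all (locally small) cocomplete toposes, and so in all
  Grothendieck toposes.
\end{corollary}

Write $\Gamma : \E \to \F$ for the direct image, $\Delta$ for its left adjoint,
and $\epsilon$ for the counit. We use two standard facts. First, $\Delta$
preserves finite limits, images and finite unions, so it preserves valid
entailments between formulas built with $\land$, $\lor$ and~$\exists$. Second,
if $P$ is a poset in $\E$, then $\Gamma P$ is a poset with order
$\Gamma(\leq)$, and the adjunction gives, for any $a, b : X \to \Gamma P$,
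\begin{equation}
  \label{eq:transpose}
  a \leq b \iff \epsilon \circ \Delta a \leq \epsilon \circ \Delta b.
\end{equation}
Taking $X = \Gamma(\leq)$, we see that $\epsilon$ sends pairs related by
$\Delta\Gamma(\leq)$ to pairs related by~$\leq$.

\begin{proofof}{Theorem~\ref{theorem:transfer}}
  Let $f$ be a progressive morphism on a chain-complete poset $P$ in~$\E$.
  In~$\F$, let $K = \Ch{\Gamma P}$ and let $M \subseteq \Gamma P \times K$ be
  the membership relation. In~$\E$, for $k \in \Delta K$, put
  \begin{equation*}
    D_k = \set{\epsilon(x) \such (x,k) \in \Delta M} \subseteq P.
  \end{equation*}
  This is a chain, because $\Delta$ preserves the entailment from
  $(x,C) \in M \land (y,C) \in M$ to $x \leq y \lor y \leq x$. Let
  $u : K \to \Gamma P$ be the transpose of $k \mapsto f(\sup D_k)$, so that
  \begin{equation*}
    \epsilon(\Delta u (k)) = f(\sup D_k).
  \end{equation*}
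  For $(x,k) \in \Delta M$ we have
  $\epsilon(x) \leq \sup D_k \leq \epsilon(\Delta u(k))$.
  By~\eqref{eq:transpose} with $X = M$, it follows that $u(C)$ is an upper bound
  of $C$ for every $C \in K$.

  Thus $C \mapsto C \cup \set{u(C)}$ is a progressive map on the chain-complete
  poset~$K$. It has a fixed point, so $\F$ validates
  $\exists C .\, (u(C), C) \in M$, and hence $\E$ validates
  $\exists k .\, (\Delta u(k), k) \in \Delta M$. For such a $k$ we have
  $f(\sup D_k) \in D_k$. Therefore $f(\sup D_k) \leq \sup D_k$, and $\sup D_k$
  is fixed by~$f$.
\end{proofof}

\subsection{Bourbaki-Witt can hold without enough ordinals}
\label{subsec:model}

We take the following terminology from~\cite{BL}.

\begin{definition}
  Let $f$ be a progressive morphism on a chain-complete poset in a topos. A
  family of ordinals $\langle L_b \such b \in B \rangle$ \emph{computes fixed
  points} for $f$ if, internally, $f$ fixes the supremum of its iteration along
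  each~$L_b$. The family is \emph{inhabited} if $B \to 1$ is epi. The topos
  \emph{has enough ordinals} if every such $f$ has an inhabited family
  computing its fixed points.
\end{definition}

Let $\Sier$ be the topos whose objects are maps of sets $X = [X_1 \to X_0]$.
Its logic is Kripke semantics with an initial stage $1$ and a later stage~$0$.
Finite limits, images and unions are computed in each component, the functor
$X \mapsto X_0$ is logical, and the global points of $X$ are the elements
of~$X_1$.

Put $\kappa = \beth_\omega$, an uncountable cardinal such that
$2^\lambda < \kappa$ for all cardinals $\lambda < \kappa$. Let $\G$ be the full
subcategory of $\Sier$ on the objects with $|X_0| < \kappa$. No bound is placed
on~$X_1$.

\begin{theorem}
  \label{theorem:model}
  The category $\G$ is a topos which satisfies the Bourbaki-Witt principle but
  lacks enough ordinals.
\end{theorem}

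\begin{proof}
  Since $X \mapsto X_0$ is logical, $\G$ is closed in $\Sier$ under finite
  limits, subobjects and power objects. It also contains the natural numbers
  object. So $\G$ is a topos, and internal statements about its objects mean
  the same as in~$\Sier$. By Corollary~\ref{corollary:cocomplete} the principle
  holds in $\Sier$, and hence in~$\G$.

  Consider the poset $P = [\kappa + 1 \to 1]$ in $\G$, with the progressive map
  given by $f_1(\beta) = \min(\beta + 1, \kappa)$. At stage $0$ all
  inequalities in $P$ hold, and the unique point is the supremum of every
  subset. At stage~$1$, therefore, the upper bounds of a subset
  $S = [S_1 \to S_0]$ are just the upper bounds of $S_1$ in $\kappa + 1$. So
  $P$ is complete, with
  \begin{equation}
    \label{eq:sup}
    (\sup S)_1 = \sup S_1.
  \end{equation}

  Take any inhabited family of ordinals in $\G$, indexed by~$B$. Then $B_1$ is
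  non-empty, so $B$ has a global point. Let $L$ be the ordinal at that point.
  The set $L_0$ is well-ordered because $X \mapsto X_0$ is logical, and $L_1$
  is trichotomous. As $L_1 \to L_0$ preserves $<$, it is an order embedding
  by~(b). Since $|L_0| < \kappa$, we may identify $L_1$ with a von Neumann
  ordinal $\alpha < \kappa$.

  Let $g$ be the iteration of $f$ along~$L$. By~\eqref{eq:sup},
  \begin{equation*}
    g_1(\beta) = \sup \set{f_1(g_1(\gamma)) \such \gamma < \beta}
    \qquad \text{for $\beta < \alpha$,}
  \end{equation*}
  so $g_1(\beta) = \beta$ by induction. By~\eqref{eq:sup} again, the supremum of
  $g$ is at most $\alpha$ at stage~$1$. But the only fixed point of $f_1$
  is~$\kappa$, so the family does not compute fixed points for~$f$.
\end{proof}

The example in~\cite{BL} is the syntactic topos $\EBWPf$. Its theory is
intuitionistic higher-order logic with the Bourbaki-Witt schema, a generic
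chain-complete poset $P_\univ$, and a generic progressive map $f_\univ$ on it.
The theorem about this topos follows at once.

\begin{corollary}[Bauer and Lumsdaine]
  In $\EBWPf$, no inhabited family of ordinals computes fixed points
  for~$f_\univ$. Hence $\EBWPf$ lacks enough ordinals.
\end{corollary}

\begin{proof}
  The topos $\G$, with the $P$ and $f$ just constructed, is a model of the
  theory. Interpretation in it is a logical functor $\EBWPf \to \G$ taking
  $(P_\univ, f_\univ)$ to $(P,f)$. That a family is an inhabited family of
  ordinals computing fixed points is an internal statement, so this functor
  would take such a family for $f_\univ$ to one for~$f$. We have seen that there
  is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bauer}
A.~Bauer.
On the failure of fixed-point theorems for chain-complete lattices in the
effective topos.
\emph{Theoretical Computer Science}, 430:43--50, 2012.

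\bibitem{BL}
A.~Bauer and P.~LeF.~Lumsdaine.
On the Bourbaki-Witt principle in toposes.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society},
155:87--99, 2013. Results are numbered as in arXiv:1201.0340.

\bibitem{Bourbaki}
N.~Bourbaki.
Sur le th\'eor\`eme de Zorn.
\emph{Archiv der Mathematik}, 2:434--437, 1949.

\bibitem{Hartogs}
F.~Hartogs.
\"Uber das Problem der Wohlordnung.
\emph{Mathematische Annalen}, 76:438--443, 1915.

\bibitem{IST}
G.~L.~Incatasciato and P.~S\'anchez Terraf.
Chain bounding, the leanest proof of Zorn's lemma, and an illustration of
computerized proof formalization.
arXiv:2404.11638, 2024.

\bibitem{Kneser}
H.~Kneser.
Eine direkte Ableitung des Zornschen Lemmas aus dem Auswahlaxiom.
\emph{Mathematische Zeitschrift}, 53:110--113, 1950.

\bibitem{LS}
J.~Lambek and P.~J.~Scott.
\emph{Introduction to Higher Order Categorical Logic}.
Cambridge University Press, 1986.

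\bibitem{MM}
S.~Mac~Lane and I.~Moerdijk.
\emph{Sheaves in Geometry and Logic}.
Springer, 1992.

\bibitem{Rosolini}
G.~Rosolini.
Un modello per la teoria intuizionista degli insiemi.
In \emph{Atti degli Incontri di Logica Matematica}, Siena, 1982.

\bibitem{Taylor}
P.~Taylor.
\emph{Practical Foundations of Mathematics}.
Cambridge University Press, 1999.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{Witt}
E.~Witt.
Beweisstudien zum Satz von M.~Zorn.
\emph{Mathematische Nachrichten}, 4:434--438, 1951.

\end{thebibliography}

\end{document}
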